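\documentclass[10pt,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DG}{\textsc{DampedGreedy}}
\newcommand{\SR}{\textsc{StarRounding}}

\begin{document}
\title{An Elementary Proof of the $e/(e-1)$ Bound for\\ the Max-Buying Problem with Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Max-Buying Problem with Limited Supply, a seller prices $n$ items, each with a given number of copies, and sells at most one affordable item to each of $m$ bidders so as to maximize profit. Fernandes and Schouery obtained an $e/(e-1)$-approximation by rounding a linear program of exponential size. We obtain the same ratio, deterministically and with no $\varepsilon$ loss, from a greedy algorithm guided by one number per bidder. The proof rests on a one-line recurrence and uses no linear programming and no outside theorem. The same recurrence proves the guarantee of the original rounding algorithm. For the Price Ladder variant, a short argument strengthens their $(2+\varepsilon)$-approximation to an approximation scheme.
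\end{abstract}

\section{Introduction}

A seller who must post one price per product faces a trade-off: a higher price earns more on each sale but excludes some customers. When products compete for the same customers, their prices have to be chosen together. Rusmevichientong et al.~\cite{RVG} proposed to choose them directly from data on what each customer is willing to pay.

In the \textbf{Max-Buying Problem}, each customer (a bidder) buys the most expensive product (an item) that he can afford. With \textbf{limited supply}, items can sell out, and the seller also decides who gets the copies. A \textbf{price ladder} prescribes the order of the prices.

For unlimited supply, Aggarwal et al.~\cite{AFMZ} gave an $e/(e-1)$-approximation, and an approximation scheme under a price ladder. For limited supply, they reached ratio $4$ with a ladder, and Briest and Krysta~\cite{BK} reached ratio $2$ without one. Fernandes and Schouery~\cite{FS} lowered these two ratios to $2+\varepsilon$ and $e/(e-1)$. The latter is their main theorem. Elbassioni et al.~\cite{EFS} observed that it also follows from the method of their earlier work on highway pricing.

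Both proofs round a configuration linear program, as was done before for combinatorial auctions~\cite{DS} and separable assignment~\cite{FGMS}. The standard rounding estimates from those works can replace the long induction in~\cite{FS}, and this gives the shortest earlier proof that we know. It still has to solve the program, by passing to the dual, running the ellipsoid method and recovering a primal solution.

Linear programming can be avoided with general methods for submodular maximization: continuous greedy~\cite{CCPV}, its tabular version~\cite{GKS}, non-oblivious local search~\cite{FW,BF}, or the recent Poisson process of Ganz Rozenman et al.~\cite{GKSS}. These bring their own work, such as evaluating marginal values of an auxiliary function, bounding discretization or convergence errors, or analyzing a random process in continuous time.

\subsection{Our Results}

We give a self-contained proof that the problem with limited supply has a deterministic $e/(e-1)$-approximation. Each bidder has a threshold. In each of $T$ rounds, every item makes its best offer against the current thresholds, and each bidder who gets the offer moves his threshold $1/T$ of the way to the offered price. In the end, every item keeps one of its $T$ offers. The thresholds are lower bounds on the expected payments, and each round divides the gap between the optimum and their sum by at least $1+1/T$. Offers are found by sorting, so the linear program, its dual and the ellipsoid method all disappear.

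Several ingredients are borrowed. For $T=1$, the algorithm is the greedy $2$-approximation of Dobzinski et al.~\cite{DNS} for XOS auctions, with items and bidders exchanging roles. Filling $T$ slots per item and keeping a random one is the scheme of Golovin et al.~\cite{GKS}, the closest earlier algorithm; their bound is $1-(1-1/T)^T-\binom n2/T$. Comparing with the state at the end of a round appears in~\cite{BV}, thresholds that average past offers appear in~\cite{FKMMP}, and removing a small loss by guessing part of the optimum is standard (see~\cite{FW}). Our contribution is the observation that one linearly updated number per bidder can replace the expected marginal values in the greedy step and also certify the rounding. Guessing a single sale then gives the exact constant.

We also cover the second result of~\cite{FS}. Leaving gaps between the price ranges of their dynamic program turns it into a polynomial-time approximation scheme, which answers a question in their final remarks.

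Section~\ref{sec:model} fixes the notation. Section~\ref{sec:main} proves the main theorem, first with the new algorithm and then with the original one. Section~\ref{sec:ladder}, which is independent, treats the price ladder, and Sect.~\ref{sec:final} concludes. Appendix~\ref{app:lp} concerns only the running time of the original algorithm, and Appendix~\ref{app:derand} removes the randomness.

\section{Model and Notation}\label{sec:model}

An instance has a set $I=\{1,\dots,n\}$ of items, a set $B$ of $m$ bidders, a supply $C_i$ for each item $i$, and a valuation $v_{ib}$ for each item $i$ and bidder $b$. Supplies and valuations are non-negative integers.

\begin{definition}
A solution of the \emph{Max-Buying-Limited Problem} gives each item $i$ a price $p_i\ge0$ and sells it to at most $C_i$ bidders $b$, all with $v_{ib}\ge p_i$, so that no bidder buys more than one item. Its \emph{profit}, to be maximized, is the total amount paid. The \emph{Max-Buying-PL-Limited Problem} also requires $p_1\ge\dots\ge p_n$.
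\end{definition}

We write $\opt$ for the optimal profit of the problem under discussion. A \emph{$\rho$-approximation} is a polynomial-time algorithm with (expected) profit at least $\opt/\rho$.

\section{An Algorithm for Limited Supply}\label{sec:main}

We describe solutions by the stars of~\cite{FS}.

\begin{definition}
A \emph{star} of item $i$ is a set $S\subseteq B$ with $|S|\le C_i$. Its \emph{price} is $P_i(S)=\min_{b\in S}v_{ib}$, with $P_i(\emptyset)=0$. Given \emph{thresholds} $\mu_b\ge0$ for the bidders, its \emph{surplus} is $\sum_{b\in S}(P_i(S)-\mu_b)$.
\end{definition}

Selecting one star $S_i$ for each item yields a solution, even if the stars overlap: price $i$ at $P_i(S_i)$, and sell to each bidder a most expensive item whose star contains him. Bidder $b$ then pays
\[
M_b=\max\{P_i(S_i): b\in S_i\},\qquad\text{where }\max\emptyset=0 .
\]
Conversely, the sets of buyers in an optimal solution are pairwise disjoint stars $S_i^*$ with $\opt=\sum_i|S_i^*|\,P_i(S_i^*)$.

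\begin{lemma}\label{lem:star}
A star $S$ of item $i$ with maximum surplus can be found in polynomial time. Every such star has $P_i(S)\ge\mu_b$ for all $b\in S$.
\end{lemma}
\begin{proof}
For each $q\in\{v_{ib}:b\in B\}$, take the $C_i$ bidders of smallest threshold among those with $\mu_b<q\le v_{ib}$, or all of them if there are fewer. No star of price $q$ has a larger surplus than this set. So one of these sets, or the empty star, is a maximizer. For the second claim, deleting a bidder with $\mu_b>P_i(S)$ would increase the surplus.\qed
\end{proof}

The algorithm has an integer parameter $T\ge1$.

\begin{tabbing}
\quad\=\quad\=\qquad\=\qquad\=\kill
$\DG(T)$\\
\>1\>Set $\mu_b\gets0$ for all $b$; give each item $T$ slots, all holding the empty star\\
\>2\>\textbf{for} $t\gets1$ \textbf{to} $T$\\
\>3\>\>\textbf{for} each item $i$\\
\>4\>\>\>Put a star $S$ of $i$ with maximum surplus in slot $t$ of $i$\\
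\>5\>\>\>Set $\mu_b\gets\mu_b+(P_i(S)-\mu_b)/T$ for all $b\in S$\\
\>6\>For each item independently, select the star in a uniformly random slot
\end{tabbing}

By Lemma~\ref{lem:star}, thresholds never decrease. They are multiples of $T^{-nT}$ and at most the largest valuation, so the running time is polynomial in $T$ and the input size. The analysis needs one fact about random selections.

\begin{lemma}\label{lem:move}
Let the items select their stars independently. If item $i$ moves probability $\delta$ from the empty star to a star $S$ of price $p$, then no $\E[M_b]$ decreases, and for $b\in S$ it increases by at least $\delta\,(p-\E[M_b])$.
\end{lemma}
\begin{proof}
Nothing changes for $b\notin S$. For $b\in S$, let $M'_b\le M_b$ be what $b$ would pay without item $i$. By independence, the increase is $\delta\,\E[\max\{0,p-M'_b\}]$, which is at least $0$ and at least $\delta\,(p-\E[M_b])$.\qed
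\end{proof}

\begin{lemma}\label{lem:greedy}
$\DG(T)$ has expected profit at least $\bigl(1-(1+1/T)^{-T}\bigr)\opt$.
\end{lemma}
\begin{proof}
At any moment, let $\E[M_b]$ refer to running line~6 on the current slots. When a star of price $p$ containing $b$ is placed, $\mu_b$ becomes $(1-1/T)\mu_b+p/T$, and by Lemma~\ref{lem:move}, $\E[M_b]$ becomes at least $(1-1/T)\E[M_b]+p/T$. Hence $\E[M_b]\ge\mu_b$ throughout.

Let $\mu^t$ denote the thresholds after round $t$, and let $G_t=\opt-\sum_b\mu^t_b$. In round $t$, item $i$ raises $\sum_b\mu_b$ by $1/T$ times its maximum surplus. It could have chosen $S_i^*$, and the thresholds it faced were at most $\mu^t$. As the stars $S_i^*$ are disjoint,
\begin{equation}\label{eq:rec}
T\,(G_{t-1}-G_t)\;\ge\;\sum_{i\in I}\sum_{b\in S_i^*}\bigl(P_i(S_i^*)-\mu_b^t\bigr)\;\ge\;G_t .
\end{equation}
Since $G_0=\opt$, this gives $G_T\le(1+1/T)^{-T}\opt$. The expected profit is at least $\sum_b\mu_b^T=\opt-G_T$.\qed
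\end{proof}

One more factor of $(1+1/T)^{-1}$ would bring the loss below $1/e$. We get it by guessing one sale.

\begin{theorem}\label{thm:main}
The Max-Buying-Limited Problem has an $\frac e{e-1}$-approximation that consists of at most $nm$ runs of $\DG(m)$.
\end{theorem}
\begin{proof}
Assume $\opt>0$. For each item $j$ with $C_j\ge1$ and each bidder $a$ with $q=v_{ja}>0$, form a residual instance: delete $a$ and one copy of $j$, and replace each $v_{jb}$ by $q$ if $v_{jb}\ge q$ and by $0$ otherwise. Run $\DG(m)$ on it. Then cancel any sales at price $0$, set the price of $j$ to $q$, and sell the deleted copy to $a$. The result is feasible for the original instance, and the profit has grown by at least $q$. Return the best solution found.

Consider the run in which $j$ is a most expensive item sold in an optimal solution and $a\in S_j^*$ has $v_{ja}=P_j(S_j^*)$. Then $q\ge\opt/m$, and the other sales show that the residual optimum is at least $\opt-q$. By Lemma~\ref{lem:greedy}, the expected profit of this run falls short of $\opt$ by at most
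\[
\Bigl(1+\frac1m\Bigr)^{-m}(\opt-q)\;\le\;\Bigl(1-\frac1{m+1}\Bigr)^{m+1}\opt\;\le\;\frac{\opt}{e},
\]
as required.\qed
\end{proof}

Appendix~\ref{app:derand} makes this algorithm deterministic.

Fernandes and Schouery state their theorem for a specific algorithm, \SR, and our recurrence proves that form too. \SR{} finds, for each item $i$, a probability distribution $(x_{iS})_S$ on its stars, so as to maximize $\sum_bL_b$, where
\begin{equation}\label{eq:lp}
L_b=\sum_{i}\sum_{S\ni b}x_{iS}P_i(S),\qquad\text{subject to}\quad\sum_i\sum_{S\ni b}x_{iS}\le1\ \text{ for all }b\in B.
\end{equation}
The items then select their stars independently according to $x$.

\begin{theorem}\label{thm:sr}
For every feasible $x$ and every bidder $b$, this selection satisfies $\E[M_b]\ge(1-1/e)L_b$. Consequently, \SR{} is an $\frac e{e-1}$-approximation.
\end{theorem}
\begin{proof}
Start with all probability on the empty stars. In each of $T$ rounds, for each item $i$ and each non-empty star $S$ of $i$ in turn, move probability $x_{iS}/T$ from the empty star to $S$. Let $\pi_t$ be $\E[M_b]$ after round $t$. Lemma~\ref{lem:move} gives the analogue of~\eqref{eq:rec}:
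\[
T\,(\pi_t-\pi_{t-1})\;\ge\;\sum_i\sum_{S\ni b}x_{iS}\bigl(P_i(S)-\pi_t\bigr)\;\ge\;L_b-\pi_t .
\]
Thus $L_b-\pi_T\le(1+1/T)^{-T}L_b$. The final distribution is $x$ for every $T$, so letting $T\to\infty$ proves the first claim. The stars $S_i^*$ show that the maximum of $\sum_bL_b$ is at least $\opt$, and Appendix~\ref{app:lp} finds a maximizer in polynomial time.\qed
\end{proof}

\section{An Algorithm for Limited Supply with a Price Ladder}\label{sec:ladder}

As in~\cite{AFMZ,FS}, we use geometric prices, group them into blocks, and let each bidder buy once per block. The factor $2$ in~\cite{FS} arises because two purchases in adjacent blocks may have nearly the same price. We separate the blocks by the shifting technique of Hochbaum and Maass~\cite{HM}.

Assume $\opt>0$ and fix an integer $k\ge2$. Let $\alpha=1+1/k$, let $V$ be the largest valuation, and call the integer powers $\alpha^\ell\in[1,V]$ the \emph{grid}.

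\begin{definition}
For $s\in\{0,\dots,k-1\}$, delete from the grid every $\alpha^\ell$ with $\lfloor\ell/k^2\rfloor\equiv s\pmod k$. A \emph{block} is a maximal run of remaining prices with consecutive exponents. An \emph{$s$-relaxed solution} uses only remaining prices and obeys the rules of the Max-Buying-PL-Limited Problem, except that a bidder may buy one item in each block.
\end{definition}

We ignore any $s$ that leaves no price. A block has fewer than $k^3$ prices, and prices in different blocks differ by a factor of at least $\alpha^{k^2}>k$.

\begin{lemma}\label{lem:dp}
For fixed $k$, an optimal $s$-relaxed solution can be found in polynomial time.
\end{lemma}
\begin{proof}
Number the $h=O(1+\log V)$ blocks from the most to the least expensive. By the ladder, they receive consecutive, possibly empty, intervals of items. Let $W_r(i,j)$ be the best profit from items $i+1,\dots,j$ priced within block $r$. To compute it, try all non-increasing pricings, of which there are at most $(n+1)^{k^3}$. For each, take $\min\{C_u,m\}$ copies of every item $u$ in the interval, join them by edges of weight $p_u$ to the bidders who can afford $u$, and find a maximum-weight bipartite matching, which takes polynomial time~\cite{Kuhn}. The optimum is $D_h(n)$, where $D_1(j)=W_1(0,j)$ and $D_r(j)=\max_{0\le i\le j}\{D_{r-1}(i)+W_r(i,j)\}$.\qed
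\end{proof}

\begin{lemma}\label{lem:shift}
For some $s$, there is an $s$-relaxed solution of profit at least $(1-1/k)^2\opt$.
\end{lemma}
\begin{proof}
Take an optimal solution, cancel the sales at price $0$, and move every price to the nearest point of $[1,V]$. Since valuations are integers, all sales stay feasible, and the profit does not drop. Rounding prices down to the grid keeps at least a fraction $1/\alpha\ge1-1/k$ of it. Each grid price is deleted for exactly one $s$, so for some $s$ the sales at deleted prices carry at most $1/k$ of the profit. Cancel them, and move each deleted price to the nearest remaining one, breaking ties downward. Each change of prices was a non-decreasing map, so the ladder is preserved.\qed
\end{proof}

\begin{theorem}
For every integer $k\ge2$, the Max-Buying-PL-Limited Problem has a $(1-1/k)^{-3}$-approximation.
\end{theorem}
\begin{proof}
Find the best $s$-relaxed solution over all $s$ by Lemma~\ref{lem:dp}, and keep only the most expensive purchase of each bidder. If its price is $p$, the bidder had paid at most $p(1+k^{-1}+k^{-2}+\cdots)=p/(1-1/k)$. So at least a fraction $1-1/k$ of the profit is kept, and Lemma~\ref{lem:shift} finishes the proof.\qed
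\end{proof}

The ratio is below $2$ for $k=5$ and tends to $1$ as $k$ grows.

\section{Final Remarks}\label{sec:final}

The ratio $e/(e-1)$ for limited supply follows from the invariant $\E[M_b]\ge\mu_b$, the recurrence~\eqref{eq:rec} and one guessed sale. We have not addressed whether this ratio can be improved. With a price ladder, limited supply admits an approximation scheme, just as unlimited supply does. The exponent in its running time is large, and it would be useful to reduce it.

\begin{thebibliography}{99}
\bibitem{AFMZ} Aggarwal, G., Feder, T., Motwani, R., Zhu, A.: Algorithms for multi-product pricing. In: ICALP (2004)
\bibitem{BV} Badanidiyuru, A., Vondr\'ak, J.: Fast algorithms for maximizing submodular functions. In: SODA (2014)
\bibitem{BK} Briest, P., Krysta, P.: Buying cheap is expensive: hardness of non-parametric multi-product pricing. In: SODA (2007)
\bibitem{BF} Buchbinder, N., Feldman, M.: Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. In: FOCS (2024). arXiv:2408.03583
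\bibitem{CCPV} C\u{a}linescu, G., Chekuri, C., P\'al, M., Vondr\'ak, J.: Maximizing a monotone submodular function subject to a matroid constraint. SIAM J. Comput. 40(6) (2011)
\bibitem{DNS} Dobzinski, S., Nisan, N., Schapira, M.: Approximation algorithms for combinatorial auctions with complement-free bidders. Math. Oper. Res. 35(1) (2010)
\bibitem{DS} Dobzinski, S., Schapira, M.: An improved approximation algorithm for combinatorial auctions with submodular bidders. In: SODA (2006)
\bibitem{EFS} Elbassioni, K., Fouz, M., Swamy, C.: Approximation algorithms for non-single-minded profit-maximization problems with limited supply. arXiv:1312.0137 (2013). Short version in WINE (2010)
\bibitem{FKMMP} Feldman, J., Korula, N., Mirrokni, V., Muthukrishnan, S., P\'al, M.: Online ad assignment with free disposal. In: WINE (2009)
\bibitem{FS} Fernandes, C.G., Schouery, R.C.S.: Approximation algorithms for the max-buying problem with limited supply. arXiv:1309.7955 (2013)
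\bibitem{FW} Filmus, Y., Ward, J.: Monotone submodular maximization over a matroid via non-oblivious local search. SIAM J. Comput. 43(2) (2014)
\bibitem{FGMS} Fleischer, L., Goemans, M.X., Mirrokni, V.S., Sviridenko, M.: Tight approximation algorithms for maximum separable assignment problems. Math. Oper. Res. 36(3) (2011)
\bibitem{GKSS} Ganz Rozenman, A., Kulik, A., Schwartz, R., Singh, M.: A Poisson process for submodular maximization. arXiv:2605.03071 (2026)
\bibitem{GKS} Golovin, D., Krause, A., Streeter, M.: Online learning of assignments that maximize submodular functions. arXiv:0908.0772 (2009)
\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)
\bibitem{HM} Hochbaum, D.S., Maass, W.: Approximation schemes for covering and packing problems in image processing and VLSI. J. ACM 32(1) (1985)
\bibitem{Kuhn} Kuhn, H.W.: The Hungarian method for the assignment problem. Naval Res. Logist. Quart. 2 (1955)
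\bibitem{RVG} Rusmevichientong, P., Van Roy, B., Glynn, P.W.: A nonparametric approach to multiproduct pricing. Oper. Res. 54(1) (2006)
\end{thebibliography}

\appendix

\section{Omitted Proof}\label{app:lp}

Theorem~\ref{thm:main} does not use this appendix. \SR{} solves the linear program~\eqref{eq:lp} by definition, so its running time requires the following result~\cite[Sects.~6.4--6.5]{GLS}. Suppose that a linear program has a finite optimum, polynomially many variables, and coefficients of polynomial bit length. If a violated constraint can be found in polynomial time whenever one exists, then an optimal solution of its dual, with polynomial support, can be found in polynomial time.

Program~\eqref{eq:lp} is the dual of minimizing $\sum_iy_i+\sum_b\mu_b$ subject to $\mu\ge0$ and $y_i\ge\sum_{b\in S}(P_i(S)-\mu_b)$ for every item $i$ and star $S$ of $i$. After checking $\mu\ge0$, Lemma~\ref{lem:star} finds a violated constraint if there is one, so the result applies.

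\section{Derandomizing}\label{app:derand}

The only random step of either algorithm is the independent selection of stars. As in~\cite{FS}, we use conditional expectations. Fix the stars one item at a time, each time choosing, among the polynomially many stars of positive probability, one that maximizes the expected profit $\sum_b\E[M_b]$. A maximum is at least an average, so the expected profit never drops. Each $\E[M_b]$ can be computed exactly in polynomial time, because $M_b$ is $0$ or a valuation and
\[
\Pr[M_b\le q]=\prod_{i\in I}\Pr\bigl[\,b\notin S_i\text{ or }P_i(S_i)\le q\,\bigr]\qquad\text{for }q\ge0 .
\]
Hence the algorithms of Theorems~\ref{thm:main} and~\ref{thm:sr} both become deterministic $\frac e{e-1}$-approximations.

\end{document}
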